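\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Sym}{\mathbb{H}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Expect}{\operatorname{\mathbb{E}}}
\newcommand{\ntr}{\operatorname{\bar{tr}}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\vct}[1]{\bm{#1}}
\newcommand{\mtx}[1]{\bm{#1}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\coll}[1]{\mathscr{#1}}
\newcommand{\ip}[2]{\langle #1,\, #2 \rangle}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\condl}{\,\vert\,}
\newcommand{\idiff}[1]{\,\mathrm{d}#1}

\begin{document}

\title[Matrix $\phi$-Entropy and Finite Partitions]
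{Subadditivity of Matrix $\phi$-Entropy \\ via Finite Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Tropp proved that the matrix $\phi$-entropy of a function of independent random variables is subadditive. This paper gives a short proof of the full theorem. The random matrix is averaged over the cells of two finite partitions, where the claim reduces to a second-derivative test, and a supremum over the partitions recovers the general case.
\end{abstract}

\maketitle

\section{Introduction}

The entropy method controls a function of many independent variables by examining one variable at a time. Chen \& Tropp~\cite{CT14} carried this method over to random matrices. Their main theorem states that the matrix $\phi$-entropy is subadditive, and their tail and moment bounds are derived from it.

On a finite probability space, subadditivity is a calculus exercise. The labor in the existing arguments goes into general distributions, where the random matrix may be unbounded or singular and $\phi'$ may be infinite at zero. Chen \& Tropp meet these difficulties with a variational formula, which they prove by differentiating under the expectation and then removing two truncations.

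The purpose of this paper is to show that this labor can be skipped. Write $f = \ntr \phi$. For two independent variables $X$ and $Y$, subadditivity says that
\begin{equation} \label{eqn:idea}
\Expect f(\Expect[\mtx{Z} \condl X]) + \Expect f(\Expect[\mtx{Z} \condl Y])
\leq \Expect f(\mtx{Z}) + f(\Expect \mtx{Z}).
\end{equation}
Cut the ranges of $X$ and $Y$ into finitely many pieces, and average $\mtx{Z}$ over the resulting grid. The right-hand side of~\eqref{eqn:idea} can only decrease, while each term on the left is the supremum of its averaged versions. Both facts hold for every continuous convex $f$. Hence the finite case implies the general case, and we never have to evaluate $\phi'$ at a random matrix.

\subsection{Notation and Background}

We follow the notation of~\cite{CT14}. The space $\M^d$ of $d \times d$ complex matrices carries the spectral norm $\norm{\cdot}$, the normalized trace $\ntr := d^{-1} \operatorname{tr}$, and the inner product $\ip{\mtx{A}}{\mtx{B}} := \ntr(\mtx{A}^* \mtx{B})$. The symbols $\Sym^d$, $\Sym^d_+$, and $\Sym^d_{++}$ stand for the Hermitian, positive-semidefinite, and positive-definite matrices. A scalar function acts on a Hermitian matrix through its eigenvalues, and $\op{D}$ is the Fr\'echet derivative. A map $\op{S}$ whose values are self-adjoint operators on $\M^d$ is \emph{concave} when $\mtx{A} \mapsto \ip{\mtx{M}}{\op{S}(\mtx{A})\mtx{M}}$ is concave for every $\mtx{M} \in \M^d$. For an event $B$ of positive probability, $\Expect[\mtx{Z} \condl B] := \Expect[\mtx{Z} \mathbf{1}_B] / \Prob(B)$.

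\subsection{Matrix Entropies and Their Subadditivity}

The definitions and theorems in this section are due to Chen \& Tropp. Result numbers refer to the August 2013 arXiv version of their paper.

\subsubsection{The Function Class}

\begin{defn}[$\Phi_d$ Function Class] \label{defn:class}
A function $\phi : [0,\infty) \to \R$ belongs to $\Phi_d$ if it is affine or if it has the following properties.
\begin{enumerate}
\item It is continuous and convex.
\item It is twice continuously differentiable on $(0,\infty)$.
\item With $\psi := \phi'$, the operator $\op{D}\psi(\mtx{A})$ is invertible for each $\mtx{A} \in \Sym^d_{++}$, and $\mtx{A} \mapsto [\op{D}\psi(\mtx{A})]^{-1}$ is concave on $\Sym^d_{++}$.
\end{enumerate}
We set $\Phi_\infty := \bigcap_{d \geq 1} \Phi_d$.
\end{defn}

\begin{thm}[Examples {\cite[Thm.~1.3]{CT14}}] \label{thm:member}
The class $\Phi_\infty$ contains $t \mapsto t \log t$, and it contains $t \mapsto t^p$ for every $p \in [1,2]$.
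\end{thm}

\subsubsection{The Main Theorem}

Call a random matrix $\mtx{Z} \in \Sym^d_+$ \emph{admissible} when $\norm{\mtx{Z}}$ and $\norm{\phi(\mtx{Z})}$ are integrable. Throughout the paper,
$$
f(\mtx{A}) := \ntr \phi(\mtx{A}) \quad\text{for $\mtx{A} \in \Sym^d_+$.}
$$

\begin{defn}[Matrix $\phi$-Entropy]
For an admissible $\mtx{Z}$ and a sigma algebra $\coll{F}$ of events,
$$
H_\phi(\mtx{Z}) := \Expect f(\mtx{Z}) - f(\Expect \mtx{Z})
\quad\text{and}\quad
H_\phi(\mtx{Z} \condl \coll{F}) := \Expect[ f(\mtx{Z}) \condl \coll{F}] - f(\Expect[\mtx{Z} \condl \coll{F}]).
$$
\end{defn}

Let $X_1, \dots, X_n$ be independent random variables with values in arbitrary measurable spaces, and let $\vct{x}_{-i}$ list all of them except $X_i$.

\begin{thm}[Subadditivity {\cite[Thm.~1.5]{CT14}}] \label{thm:main}
Let $\phi \in \Phi_d$. If $\mtx{Z} \in \Sym^d_+$ is an admissible measurable function of $(X_1, \dots, X_n)$, then
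\begin{equation} \label{eqn:main}
H_\phi(\mtx{Z}) \leq \sum\nolimits_{i=1}^n \Expect H_\phi(\mtx{Z} \condl \vct{x}_{-i}).
\end{equation}
\end{thm}

\noindent
The original statement is the case where $\phi \in \Phi_\infty$ and the variables take values in a Polish space. The proof occupies Section~\ref{sec:main}.

\subsection{Subadditivity for \texorpdfstring{$*$}{*}-Subalgebras}

Chen \& Tropp also state an algebraic form of subadditivity, whose proof they omit. For a $*$-subalgebra $\mathfrak{A} \subset \M^d$ containing the identity, let $\Expect_{\mathfrak{A}}$ be the orthogonal projector onto $\mathfrak{A}$, and put $H_\phi(\mtx{A} \condl \mathfrak{A}) := f(\mtx{A}) - f(\Expect_{\mathfrak{A}} \mtx{A})$.

\begin{thm}[Algebraic Subadditivity {\cite[Thm.~1.10]{CT14}}] \label{thm:algebra}
Let $\phi \in \Phi_d$, and let $\mathfrak{A}_1, \dots, \mathfrak{A}_n$ be unital $*$-subalgebras of $\M^d$ whose projectors commute. For all $\mtx{A} \in \Sym^d_+$,
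$$
f(\mtx{A}) - f(\Expect_{\mathfrak{A}_1} \cdots \Expect_{\mathfrak{A}_n} \mtx{A})
\leq \sum\nolimits_{i=1}^n H_\phi(\mtx{A} \condl \mathfrak{A}_i).
$$
\end{thm}

\subsection{Background on Earlier Proofs}

We know of three routes to Theorem~\ref{thm:main}.

The first is convexity. Lata{\l}a \& Oleszkiewicz~\cite{LO00} showed that the scalar $\phi$-entropy is a convex functional of the random variable, and they deduced subadditivity from Jensen's inequality for this functional. Cheng \& Hsieh~\cite{CH16} established the matrix versions of the convexity statements. This route requires Jensen's inequality on an infinite-dimensional cone. Boucheron et al.~\cite[Sec.~3.1]{BBLM05} point out that convexity does not deliver it straightforwardly unless the distribution is discrete.

The second route supplies that step by duality. The entropy is written as a supremum of affine functionals indexed by a second random variable. See~\cite{Cha04,BBLM05} for scalars and~\cite[Lem.~3.1 and App.~A]{CT14} for matrices. The matrix argument involves an interpolation, two truncations, and the generalized Klein inequality.

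The third route uses the Bregman divergence $f(\mtx{A}) - f(\mtx{B}) - \ip{\psi(\mtx{B})}{\mtx{A} - \mtx{B}}$. Pitrik \& Virosztek~\cite{PV15} proved its joint convexity from an integral Taylor formula, and subadditivity then follows from Jensen's inequality. Wang \& Gohari~\cite{WG26} use arguments of this kind on finite alphabets. To reach the full theorem this way, one must also extend the divergence to singular matrices, where it can be infinite, or else regularize $\mtx{Z}$ and justify a limit under the expectation.

Our proof is closest to the first route, but it uses convexity of the entropy only for finite convex combinations of finitely many fixed matrices. It needs no Jensen inequality in a function space, no variational formula involving $\psi$, no Bregman divergence, and no truncation or regularization of $\mtx{Z}$. One application of monotone convergence (Lemma~\ref{lem:partition}) takes their place.

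This reduction is our contribution, and its components have precedents. Suprema over finite partitions are classical for relative entropy, where they go back to Gelfand, Yaglom, and Perez; see~\cite{Pin64}. Lemma~\ref{lem:convex} is the second-derivative test behind the first route, and the induction on $n$ is the usual one~\cite{LO00,BBLM05}. For the operator $\op{D}\psi$, Lemma~\ref{lem:duality} is a result of Hansen \& Zhang~\cite[Thm.~2.1]{HZ15}, and one direction is~\cite[Lem.~3.2]{CT14}; we obtain both directions from the standard Legendre transform of a quadratic form. Section~\ref{sec:member} follows the idea of~\cite[Thm.~1.3]{HZ15}, and the unitary averaging in Section~\ref{sec:algebra} was applied to matrix entropies by Hansen~\cite{Han15}.

\subsection{Roadmap}

Section~\ref{sec:prelim} records two textbook facts and a lemma on quadratic forms. Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Sections~\ref{sec:member} and~\ref{sec:algebra} are not needed for that proof; they derive Theorems~\ref{thm:member} and~\ref{thm:algebra} with the same tools.

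\section{Trace Functions and Quadratic Forms} \label{sec:prelim}

This section collects the matrix calculus and convex analysis that we use.

\subsection{Derivatives of a Trace Function}

The first fact is the Dalecki\u{\i}--Kre\u{\i}n formula~\cite[Sec.~V.3]{Bha97}, applied to $\phi$ and to $\psi = \phi'$.

\begin{prop}[Dalecki\u{\i}--Kre\u{\i}n] \label{prop:dk}
Let $\phi$ be twice continuously differentiable on $(0,\infty)$. At each $\mtx{A} \in \Sym^d_{++}$, the function $f$ has gradient $\psi(\mtx{A})$ and Hessian $\op{D}\psi(\mtx{A})$. If $\mtx{A}$ has orthonormal eigenvectors $\vct{u}_i$ with eigenvalues $a_i$, then the matrices $\vct{u}_i \vct{u}_j^*$ form an orthogonal eigenbasis of $\op{D}\psi(\mtx{A})$, with eigenvalues
\begin{equation} \label{eqn:dk}
\int_0^1 \phi''(\tau a_i + (1-\tau) a_j) \idiff{\tau}.
\end{equation}
\end{prop}

For $\phi \in \Phi_d$, these eigenvalues are nonnegative. Thus $f$ is convex on $\Sym^d_{++}$ and, by continuity, on $\Sym^d_+$. Unless $\phi$ is affine, $\op{D}\psi(\mtx{A})$ is invertible and therefore positive definite.

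\subsection{Affine Minorants}

The second fact is familiar from the usual proof of the conditional Jensen inequality.

\begin{prop}[Affine Minorants] \label{prop:affine}
A continuous convex function on a closed convex subset of a Euclidean space is the pointwise supremum of a sequence of affine functions.
\end{prop}

\noindent
See~\cite[Thm.~12.1]{Roc70}. Countably many affine functions suffice because every open cover of the complement of the epigraph has a countable subcover.

\subsection{Duality for Quadratic Forms}

The next lemma translates condition (3) of Definition~\ref{defn:class} into a statement about the Hessian itself.

\begin{lemma}[Quadratic Duality] \label{lem:duality}
For each $\mtx{A} \in \Sym^d_{++}$, let $\op{T}(\mtx{A})$ be a positive-definite operator on $\M^d$. Then $\mtx{A} \mapsto \op{T}(\mtx{A})^{-1}$ is concave if and only if $(\mtx{A}, \mtx{K}) \mapsto \ip{\mtx{K}}{\op{T}(\mtx{A})\mtx{K}}$ is convex on $\Sym^d_{++} \times \M^d$.
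\end{lemma}

\begin{proof}
Completing the square gives
\begin{align*}
\ip{\mtx{K}}{\op{T}(\mtx{A})\mtx{K}}
&= \max\nolimits_{\mtx{M}} \big[ 2\real\ip{\mtx{M}}{\mtx{K}} - \ip{\mtx{M}}{\op{T}(\mtx{A})^{-1}\mtx{M}} \big], \\
\ip{\mtx{M}}{\op{T}(\mtx{A})^{-1}\mtx{M}}
&= \max\nolimits_{\mtx{K}} \big[ 2\real\ip{\mtx{M}}{\mtx{K}} - \ip{\mtx{K}}{\op{T}(\mtx{A})\mtx{K}} \big].
\end{align*}
If $\op{T}^{-1}$ is concave, the first line is a maximum of convex functions of $(\mtx{A}, \mtx{K})$, so it is convex. For the converse, the bracket in the second line is concave in $(\mtx{A}, \mtx{K})$, and maximizing over $\mtx{K}$ leaves a concave function of $\mtx{A}$.
\end{proof}

\section{Subadditivity via Finite Partitions} \label{sec:main}

In this section, we prove Theorem~\ref{thm:main}. Fix $\phi \in \Phi_d$ and an admissible random matrix $\mtx{Z}$.

\subsection{Representation as a Supremum over Partitions}

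An \emph{$\coll{F}$-partition} is a finite family of disjoint events in $\coll{F}$ whose probabilities are positive and sum to one. The first lemma uses only that $f$ is continuous and convex.

\begin{lemma}[Supremum over Partitions] \label{lem:partition}
For every sigma algebra $\coll{F}$ of events,
\begin{equation} \label{eqn:partition}
\Expect f(\Expect[\mtx{Z} \condl \coll{F}])
= \sup \ \sum\nolimits_j \Prob(B_j) \, f(\Expect[\mtx{Z} \condl B_j]),
\end{equation}
where $(B_j)$ ranges over the $\coll{F}$-partitions.
\end{lemma}

\begin{proof}
Put $\mtx{W} := \Expect[\mtx{Z} \condl \coll{F}]$. Since $\Expect[\mtx{Z} \condl B_j] = \Expect[\mtx{W} \condl B_j]$, Jensen's inequality shows that each sum is at most $\Expect f(\mtx{W})$.

For the other direction, use Proposition~\ref{prop:affine} to write $f = \sup_k \ell_k$ with each $\ell_k$ affine. Fix $m$, let $B_j$ be the event that $j$ is the first index attaining $\max_{k \leq m} \ell_k(\mtx{W})$, and discard the null events. Then
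$$
\sum\nolimits_j \Prob(B_j) \, f(\Expect[\mtx{W} \condl B_j])
\geq \sum\nolimits_j \Prob(B_j) \, \ell_j(\Expect[\mtx{W} \condl B_j])
= \Expect \max_{k \leq m} \ell_k(\mtx{W}).
$$
The variable $\ell_1(\mtx{W})$ is integrable, so the right-hand side increases to $\Expect f(\mtx{W})$ by monotone convergence.
\end{proof}

\noindent
In particular, \eqref{eqn:partition} lies between $f(\Expect \mtx{Z})$ and $\Expect f(\mtx{Z})$, so every expectation below is finite.

\subsection{The Entropy of Finitely Many Matrices}

The next lemma is the only step that uses the concavity assumption in Definition~\ref{defn:class}.

\begin{lemma}[Finite Convexity] \label{lem:convex}
For positive weights $p_1, \dots, p_m$ with sum one, the function
$$
G(\mtx{A}_1, \dots, \mtx{A}_m) := \sum\nolimits_j p_j f(\mtx{A}_j) - f\Big( \sum\nolimits_j p_j \mtx{A}_j \Big)
$$
is convex on $(\Sym^d_+)^m$.
\end{lemma}

\begin{proof}
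If $\phi$ is affine, then $G = 0$. Otherwise, $Q(\mtx{A}, \mtx{K}) := \ip{\mtx{K}}{\op{D}\psi(\mtx{A})\mtx{K}}$ is convex by Lemma~\ref{lem:duality}. At a point of $(\Sym^d_{++})^m$, the second derivative of $G$ in a Hermitian direction $(\mtx{K}_1, \dots, \mtx{K}_m)$ is therefore
$$
\sum\nolimits_j p_j \, Q(\mtx{A}_j, \mtx{K}_j)
- Q\Big( \sum\nolimits_j p_j \mtx{A}_j, \ \sum\nolimits_j p_j \mtx{K}_j \Big) \geq 0.
$$
So $G$ is convex on $(\Sym^d_{++})^m$ and, by continuity, on its closure.
\end{proof}

\subsection{Two Independent Sigma Algebras}

Together, the two lemmas yield~\eqref{eqn:idea}.

\begin{lemma}[Two Factors] \label{lem:two}
If $\coll{F}$ and $\coll{G}$ are independent sigma algebras, then
$$
H_\phi(\mtx{Z}) \leq \Expect H_\phi(\mtx{Z} \condl \coll{F}) + \Expect H_\phi(\mtx{Z} \condl \coll{G}).
$$
\end{lemma}

\begin{proof}
Take an $\coll{F}$-partition $(B_j)$ with probabilities $p_j$ and a $\coll{G}$-partition $(C_k)$ with probabilities $r_k$. By independence, $\Prob(B_j \cap C_k) = p_j r_k$. Hence the matrices $\mtx{A}_{jk} := \Expect[\mtx{Z} \condl B_j \cap C_k] \in \Sym^d_+$ satisfy
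$$
\sum\nolimits_k r_k \mtx{A}_{jk} = \Expect[\mtx{Z} \condl B_j]
\quad\text{and}\quad
\sum\nolimits_j p_j \mtx{A}_{jk} = \Expect[\mtx{Z} \condl C_k].
$$
For the columns $\mtx{A}_{\bullet k}$ of this array, Lemma~\ref{lem:convex} gives $G(\sum_k r_k \mtx{A}_{\bullet k}) \leq \sum_k r_k G(\mtx{A}_{\bullet k})$. Written out, this inequality is
$$
\sum\nolimits_j p_j f(\Expect[\mtx{Z} \condl B_j]) - f(\Expect \mtx{Z})
\leq \sum\nolimits_{j,k} p_j r_k f(\mtx{A}_{jk}) - \sum\nolimits_k r_k f(\Expect[\mtx{Z} \condl C_k]).
$$
The double sum is at most $\Expect f(\mtx{Z})$ by Jensen's inequality, so
$$
\sum\nolimits_j p_j f(\Expect[\mtx{Z} \condl B_j]) + \sum\nolimits_k r_k f(\Expect[\mtx{Z} \condl C_k])
\leq \Expect f(\mtx{Z}) + f(\Expect \mtx{Z}).
$$
Take the supremum over each partition. By Lemma~\ref{lem:partition},
$$
\Expect f(\Expect[\mtx{Z} \condl \coll{F}]) + \Expect f(\Expect[\mtx{Z} \condl \coll{G}])
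\leq \Expect f(\mtx{Z}) + f(\Expect \mtx{Z}).
$$
Subtract both sides from $2 \Expect f(\mtx{Z})$ to obtain the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We use induction on $n$. For $n = 1$, the two sides of~\eqref{eqn:main} are equal. For $n \geq 2$, Lemma~\ref{lem:two} gives
$$
H_\phi(\mtx{Z}) \leq \Expect H_\phi(\mtx{Z} \condl \vct{x}_{-n}) + \Expect H_\phi(\mtx{Z} \condl X_n).
$$
By independence and Fubini's theorem, conditioning on some of the variables amounts to fixing them and integrating out the others. Moreover, $\mtx{Z}(X_1, \dots, X_{n-1}, y)$ is admissible for almost every value $y$ of $X_n$. Apply the induction hypothesis to this random matrix, and integrate over $y$:
$$
\Expect H_\phi(\mtx{Z} \condl X_n) \leq \sum\nolimits_{i=1}^{n-1} \Expect H_\phi(\mtx{Z} \condl \vct{x}_{-i}).
$$
The last two displays imply~\eqref{eqn:main}. \qed

\section{Entropy and Power Functions} \label{sec:member}

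In this section, we check that the basic examples belong to $\Phi_\infty$. One calculation covers both families, and it uses neither operator means nor Lieb's concavity theorem.

\begin{proof}[Proof of Theorem~\ref{thm:member}]
Fix $d$. Only condition (3) of Definition~\ref{defn:class} needs an argument. The power $p = 1$ is affine, and for $p = 2$ the operator $\op{D}\psi(\mtx{A})$ is twice the identity. In the remaining cases,
\begin{equation} \label{eqn:stieltjes}
\phi''(t) = \int_{[0,\infty)} \frac{\mathrm{d}\mu(\lambda)}{t + \lambda} \quad\text{for $t > 0$,}
\end{equation}
where $\mu$ is a nonzero positive measure. For $t \log t$, it is the unit mass at zero. For $t^p$ with $1 < p < 2$, it is a positive multiple of $\lambda^{p-2} \idiff{\lambda}$, as the substitution $\lambda = tu$ shows. In particular, $\op{D}\psi(\mtx{A})$ is positive definite by~\eqref{eqn:dk}.

For $\tau \in [0,1]$ and $\lambda \geq 0$, consider the operator
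$$
\op{S}_{\tau,\lambda}(\mtx{A}) : \mtx{K} \longmapsto \tau \mtx{A}\mtx{K} + (1-\tau) \mtx{K}\mtx{A} + \lambda \mtx{K}.
$$
It is diagonal in the basis $\vct{u}_i \vct{u}_j^*$ of Proposition~\ref{prop:dk}, with eigenvalues $\tau a_i + (1-\tau) a_j + \lambda > 0$. Comparing with~\eqref{eqn:dk} and~\eqref{eqn:stieltjes}, we find
$$
\ip{\mtx{K}}{\op{D}\psi(\mtx{A})\mtx{K}}
= \int_0^1 \int_{[0,\infty)} \ip{\mtx{K}}{\op{S}_{\tau,\lambda}(\mtx{A})^{-1}\mtx{K}} \idiff{\mu}(\lambda) \idiff{\tau}.
$$
The map $\op{S}_{\tau,\lambda}$ is affine in $\mtx{A}$, hence concave. By Lemma~\ref{lem:duality}, each integrand is convex in $(\mtx{A}, \mtx{K})$, and so is the integral. The other direction of Lemma~\ref{lem:duality} now shows that $\mtx{A} \mapsto [\op{D}\psi(\mtx{A})]^{-1}$ is concave.
\end{proof}

\section{Commuting Conditional Expectations} \label{sec:algebra}

In this section, we deduce Theorem~\ref{thm:algebra} from Lemma~\ref{lem:convex}. We need the standard fact that the projector onto a unital $*$-subalgebra $\mathfrak{B} \subset \M^d$ is a finite convex combination of unitary conjugations:
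\begin{equation} \label{eqn:twirl}
\Expect_{\mathfrak{B}} \mtx{A} = \sum\nolimits_{j=1}^m p_j \mtx{U}_j \mtx{A} \mtx{U}_j^*
\quad\text{for all $\mtx{A} \in \M^d$.}
\end{equation}
Indeed, the Haar average of the conjugations by unitaries in the commutant $\mathfrak{B}'$ is the orthogonal projector onto $\mathfrak{B}'' = \mathfrak{B}$, and Carath\'eodory's theorem turns this average into a finite one. It follows that $\Expect_{\mathfrak{B}}$ preserves $\Sym^d_+$ and $\Sym^d_{++}$.

\begin{lemma}[Averaging Reduces Entropy] \label{lem:algebra}
Let $\phi \in \Phi_d$. If $\Expect_{\mathfrak{A}}$ and $\Expect_{\mathfrak{B}}$ commute, then
$$
H_\phi(\Expect_{\mathfrak{A}} \mtx{A} \condl \mathfrak{B}) \leq H_\phi(\mtx{A} \condl \mathfrak{B})
\quad\text{for all $\mtx{A} \in \Sym^d_+$.}
$$
\end{lemma}

\begin{proof}
By~\eqref{eqn:twirl} and the unitary invariance of $f$,
$$
H_\phi(\mtx{A} \condl \mathfrak{B}) = G(\mtx{U}_1 \mtx{A} \mtx{U}_1^*, \dots, \mtx{U}_m \mtx{A} \mtx{U}_m^*),
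$$
which is convex in $\mtx{A}$ by Lemma~\ref{lem:convex}. By continuity, we may take $\mtx{A}$ positive definite. At $\mtx{B} := \Expect_{\mathfrak{A}} \mtx{A}$, the gradient of $H_\phi(\,\cdot \condl \mathfrak{B})$ equals
$$
\psi(\mtx{B}) - \Expect_{\mathfrak{B}} \psi(\Expect_{\mathfrak{B}} \mtx{B}).
$$
This matrix lies in $\mathfrak{A}$: a function of a Hermitian matrix is a polynomial in that matrix, and $\Expect_{\mathfrak{B}}$ maps $\mathfrak{A}$ into itself because the projectors commute. The gradient is therefore orthogonal to $\mtx{A} - \mtx{B}$, and the tangent inequality at $\mtx{B}$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebra}]
Set $\mtx{A}_0 := \mtx{A}$ and $\mtx{A}_i := \Expect_{\mathfrak{A}_i} \mtx{A}_{i-1}$. Then $\mtx{A}_n = \Expect_{\mathfrak{A}_1} \cdots \Expect_{\mathfrak{A}_n} \mtx{A}$, and
$$
f(\mtx{A}) - f(\mtx{A}_n)
= \sum\nolimits_{i=1}^n H_\phi(\mtx{A}_{i-1} \condl \mathfrak{A}_i)
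\leq \sum\nolimits_{i=1}^n H_\phi(\mtx{A} \condl \mathfrak{A}_i),
$$
where Lemma~\ref{lem:algebra} is applied $i-1$ times to the $i$th term.
\end{proof}

\end{document}
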